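\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,stmaryrd,hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\bbT}{\mathbb{T}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\EXP}{\textsf{EXPTIME}}
\newcommand{\sem}[2]{\llbracket #1 \rrbracket_{#2}}
\newcommand{\tr}[2]{\lfloor #1 \rfloor_{#2}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\lo}{lo}
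\DeclareMathOperator{\lv}{lv}

\begin{document}

\title{Intersection Type Unification is EXPTIME-complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Intersection type unification is equation solving modulo the subtyping theory of Barendregt, Coppo, and Dezani-Ciancaglini.
In 2016, Dudenhefner, Martens, and Rehof proved it \EXP-hard and left its decidability open.

We show that the problem is decidable and \EXP-complete, both with and without the universal type~$\omega$.
The proof rests on a bounding principle: every solvable instance has a solution whose order (nesting depth to the left of arrows) is at most quadratic in the size of the instance.
For types with $\omega$ the method extends to negated constraints, so the whole existential theory of subtyping, and with it subtype entailment, is decidable.
As an application, type checking in the intersection type system without intersection introduction is decidable for arbitrary $\lambda$-terms.
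\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}
\emph{Intersection type unification} asks, for finitely many pairs $(\sigma,\tau)$ of intersection types, whether one substitution $S$ makes $S(\sigma)$ and $S(\tau)$ subtypes of each other in every pair.

Whether type inference is possible for a polymorphic discipline usually comes down to a unification problem.
For polymorphic recursion this problem is semi-unification~\cite{Hen93}.
Kfoury, Tiuryn, and Urzyczyn~\cite{KTU93} proved it undecidable, and Dudenhefner~\cite{Dud23} proved it \textsf{RE}-complete under many-one reductions, by way of uniform boundedness of two-stack machines.
For the finite polymorphism of intersection types~\cite{BCD83} the corresponding question has remained unanswered.
Matching is \textsf{NP}-complete~\cite{DMR13}.
Dudenhefner, Martens, and Rehof~\cite{DMR17} showed that unification is \EXP-hard, with and without the universal type $\omega$, and posed its decidability as an open problem.
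They also observed that a decision procedure would settle type checking for the system without intersection introduction, which Kurata and Takahashi~\cite{KT95} had shown decidable for $\beta$-normal forms.
Their discussion identifies three difficulties.

First, there is no evident occurs-check.
The cyclic constraint $x \leq x \to a$ is solved by $a \cap (a \to a)$, and no bound on the depth of solutions was known.

Second, arrows are contravariant in their argument.
Unification modulo a semilattice operation and one-sided distributivity is decidable~\cite{ANR04}, because each left argument can be treated as a separate homomorphism.
Under contravariance, these homomorphisms are ordered by the very solution that is sought.
Moreover, a solution may need arguments that are not the value of any subterm of the instance.

Third, the closest decidable problem, tallying for set-theoretic types~\cite{CNXA15}, solves cyclic constraints by recursive types.
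It does not tell whether a \emph{finite} solution exists.
Finiteness is also what the reduction to semi-unification~\cite{Dud23} uses to express uniform boundedness, so undecidability was a real possibility.

We prove that intersection type unification is \EXP-complete, with and without $\omega$ (Theorem~\ref{thm:unif}).
We then prove that arbitrary Boolean combinations of subtyping constraints can be decided (Theorem~\ref{thm:ex}).

The idea is as follows.
A type can grow in two directions, to the left of arrows and to their right.
Growth to the left is measured by the \emph{order} of the type.
Given a solution, we record for each pair of variables $y,u$ the least order of an available \emph{interpolant} $\rho$ with $S(y) \leq \rho \leq S(u)$.
This gives quadratically many thresholds, and all orders between two consecutive thresholds can be merged.
What remains is growth to the right, which is a problem about finite sets of words over an alphabet of polynomial size.

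Several ingredients are borrowed.
We use the decomposition of types into paths as in~\cite{DMR17}, and we read arguments as letters as in~\cite{ANR04}.
The algorithm for finite languages in Section~\ref{subsec:lin} is that of Baader and Narendran~\cite{BN01}.
Postponing an operation on a whole word (Section~\ref{subsec:cut}) is familiar from pushdown systems with stack manipulation~\cite{UM13}.
Truncation of types (Section~\ref{subsec:trunc}) is a standard device~\cite{AC93,Sta15}.
For subtyping without intersections, finite solvability of cyclic constraints was studied by Kozen, Palsberg, and Schwartzbach~\cite{KPS94}.

\subsection*{Synopsis}
Each instance is translated into finitely many systems of constraints on finite languages, such that the instance is solvable iff one of the systems is.
The only cited results on which our proofs rely are the lower bounds from~\cite{DMR17} and~\cite{Dud23}.

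\begin{description}
\item[Section~\ref{sec:types}] Subtyping is characterized by paths (Lemma~\ref{lem:path}), and constraints are flattened.
\item[Section~\ref{sec:lang}] Constraints on finite languages are decided (Corollary~\ref{cor:lang}).
This provides the algorithmic core.
\item[Section~\ref{sec:rank}] Flat equations are reduced to language constraints (Corollary~\ref{cor:red}).
This contains the bounding principle.
\item[Section~\ref{sec:neg}] The reduction is extended to negated constraints (Lemmas~\ref{lem:neg-complete} and~\ref{lem:neg-sound}).
\item[Section~\ref{sec:main}] The main results are assembled and applied.
\item[Section~\ref{sec:concl}] Summary and remaining questions.
\end{description}

\section{Intersection Types}
\label{sec:types}
We fix disjoint, countably infinite sets of \emph{constants} and \emph{variables}, and call their elements \emph{atoms}.

\begin{definition}[Types ($\bbT$)]
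With $a$ ranging over atoms, \emph{types} are generated by
\[\sigma,\tau,\rho \in \bbT ::= a \mid \omega \mid \sigma \to \tau \mid \sigma \cap \tau.\]
Arrows associate to the right, $\cap$ binds more tightly than $\to$, and the empty intersection is $\omega$.
A type is \emph{$\omega$-free} if $\omega$ does not occur in it.
A \emph{substitution} maps variables to types (which may contain variables) and is extended to types homomorphically.
\end{definition}

\begin{definition}[Subtyping ($\leq$)~\cite{BCD83}]
\emph{Subtyping} is the least preorder on $\bbT$ with
\[\sigma \leq \omega, \quad \omega \leq \omega \to \omega, \quad \sigma \cap \tau \leq \sigma, \quad \sigma \cap \tau \leq \tau, \quad (\sigma \to \tau) \cap (\sigma \to \rho) \leq \sigma \to \tau \cap \rho,\]
\[\frac{\sigma \leq \tau \qquad \sigma \leq \rho}{\sigma \leq \tau \cap \rho}, \qquad \frac{\sigma' \leq \sigma \qquad \tau \leq \tau'}{\sigma \to \tau \leq \sigma' \to \tau'}.\]
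We write $\sigma \equiv \tau$ if $\sigma \leq \tau$ and $\tau \leq \sigma$.
\end{definition}

The rules treat all atoms alike, so subtyping is preserved by any map from atoms to atoms.

\begin{definition}[Order, Paths]
A \emph{path} is a type $\rho_1 \to \cdots \to \rho_k \to a$ with \emph{arguments} $\rho_1,\ldots,\rho_k$, \emph{length} $k \geq 0$, and an atom $a$ as \emph{target}.
The \emph{order} $\ord(\tau)$ and the set $P(\tau)$ of paths of a type are given by
\begin{align*}
\ord(a) &= 0, & P(a) &= \{a\},\\
\ord(\omega) &= 0, & P(\omega) &= \emptyset,\\
\ord(\sigma \cap \tau) &= \max(\ord(\sigma),\ord(\tau)), & P(\sigma \cap \tau) &= P(\sigma) \cup P(\tau),\\
\ord(\sigma \to \tau) &= \max(\ord(\sigma)+1,\ord(\tau)), & P(\sigma \to \tau) &= \{\sigma \to \pi \mid \pi \in P(\tau)\}.
\end{align*}
The path $\rho'_1 \to \cdots \to \rho'_k \to a$ \emph{covers} the path $\rho_1 \to \cdots \to \rho_k \to a$ if $\rho_j \leq \rho'_j$ for all $j$.
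\end{definition}

Each argument of a path of $\tau$ is a subterm of $\tau$ of order less than $\ord(\tau)$.
An $\omega$-free type has at least one path.
The following Lemma~\ref{lem:path} is well known (cf.~\cite[Section~3]{DMR17}).

\begin{lemma}[Paths]
\label{lem:path}
We have $\tau \equiv \bigcap P(\tau)$.
Moreover, $\sigma \leq \tau$ iff every path of $\tau$ is covered by a path of $\sigma$.
\end{lemma}

\begin{proof}
The first claim follows by induction on $\tau$, using distributivity and $\sigma \to \omega \equiv \omega$.
If $\pi'$ covers $\pi$, then $\pi' \leq \pi$ by contravariance, which gives the implication from right to left.
The converse follows by induction on the derivation of $\sigma \leq \tau$.
For reflexivity and the five axioms we have $P(\tau) \subseteq P(\sigma)$.
Covering is transitive, and the two remaining rules are immediate from the definition of $P$.
\end{proof}

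\begin{remark}
For $\omega$-free $\sigma \leq \tau$, the above proof yields, by induction on the order, a derivation in which $\omega$ does not occur.
Hence the subtyping theory without $\omega$ is the restriction of $\leq$ to $\omega$-free types.
\end{remark}

\begin{problem}[Intersection Type Unification~\cite{DMR17}]
\label{prb:unif}
Given finitely many equations $\sigma \doteq \tau$ between types, is there a substitution $S$ with $S(\sigma) \equiv S(\tau)$ for each of them?
In the \emph{$\omega$-free} variant, the given types and the values of $S$ have to be $\omega$-free.
\end{problem}

Since $\sigma \leq \tau$ iff $\sigma \equiv \sigma \cap \tau$, Problem~\ref{prb:unif} includes satisfiability of subtyping constraints.
The next problem also allows negation.

\begin{problem}[Existential Theory of Subtyping]
\label{prb:ex}
Given a Boolean combination of constraints $\sigma \leq \tau$, is there a substitution under which it is true?
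\end{problem}

\begin{definition}[Flat System ($\calE$)]
A \emph{flat system} over a finite, nonempty set $V$ of variables is a finite set of equations of the forms
\[x \doteq a, \qquad x \doteq \omega, \qquad x \doteq y \cap z, \qquad x \doteq y \to z,\]
where $x,y,z \in V$ and $a$ is a constant.
\end{definition}

\begin{remark}
\label{rem:flat}
Name each non-variable subterm of an instance by a fresh variable, add the defining equations of the names, and express $x \leq y$ by $x \doteq x \cap y$.
This turns an instance of either variant of Problem~\ref{prb:unif} into an equisolvable flat system with linearly many variables.
Using disjunctive normal form, an instance of Problem~\ref{prb:ex} becomes a finite disjunction of pairs $(\calE,\calN)$, where $\calE$ is a flat system over $V$ and $\calN$ is a set of constraints $x \not\leq y$ with $x,y \in V$.
\end{remark}

\section{Language Constraints}
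\label{sec:lang}
Let $\Gamma$ be a finite set of \emph{letters} and $A$ a finite set of \emph{targets}.
A \emph{word} is an element of $\Gamma^*A$.
Its \emph{length} is the number of its letters, and its \emph{suffixes} are obtained by deleting zero or more letters from the left.
Words will later represent paths.

\subsection{Linear Systems}
\label{subsec:lin}

\begin{definition}[Linear System]
An \emph{expression} is a finite, possibly empty, union of terms $\{a\}$, $X$, and $\gamma X$, where $a \in A$, $\gamma \in \Gamma$, and $X$ is an \emph{unknown}.
A \emph{linear system} is a finite set of inclusions between expressions.
A \emph{solution} assigns a \emph{finite} set of words to each unknown such that all inclusions hold.
\end{definition}

The following Lemma~\ref{lem:lin} is essentially due to Baader and Narendran~\cite{BN01}.
We include the proof because its notions are used again in Lemma~\ref{lem:sep}.

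\begin{lemma}
\label{lem:lin}
It is decidable in exponential time whether a linear system has a solution in which certain specified unknowns are nonempty.
\end{lemma}

\begin{proof}
A \emph{state} is a set of unknowns.
An assignment of sets of words to unknowns is the same as a map from words to states, where $\st(w)$ consists of the unknowns that contain $w$.

Whether a target $a$ belongs to an expression depends only on $a$ and $\st(a)$.
Call $q$ \emph{$a$-initial} if the word $a$ violates no inclusion when $\st(a)=q$.
Whether $\gamma w$ belongs to an expression depends only on $\gamma$, $\st(w)$, and $\st(\gamma w)$.
Call $q'$ a \emph{$\gamma$-successor} of $q$ if $\gamma w$ violates no inclusion when $\st(w)=q$ and $\st(\gamma w)=q'$.
The state $\emptyset$ is a $\gamma$-successor of itself for each $\gamma$.
A map $\st$ is a solution iff each $\st(a)$ is $a$-initial, each $\st(\gamma w)$ is a $\gamma$-successor of $\st(w)$, and $\st(w)=\emptyset$ for all sufficiently long~$w$.

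Let $G_0=\{\emptyset\}$.
Let $G_{k+1}$ consist of $G_k$ and of the states that have a $\gamma$-successor in $G_k$ for every~$\gamma$.
Call the states in $\bigcup_k G_k$ \emph{good}.
All states of a solution are good, by downward induction on the length of words.
Conversely, from a state in $G_k$ we can choose successors such that $\emptyset$ is reached within $k$ steps on every branch.
Hence the system is solvable iff for each $a \in A$ there is a good $a$-initial state.

If this is the case, then $X$ is nonempty in some solution iff a chain of good successors leads from a good initial state to a state containing $X$.
Indeed, such a chain prescribes $\st$ on the suffixes of one word, and the other words are treated as before.
The pointwise union of solutions is a solution, so the specified unknowns can be examined one at a time.
All of this takes time polynomial in the number of states and the size of the system.
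\end{proof}

\subsection{Separation Conditions}
This subsection is needed only for negated constraints.
A relation $R \subseteq \Gamma \times \Gamma$ is extended to words: $w \mathrel{R} w'$ holds if $w$ and $w'$ have the same length, the same target, and $R$-related letters at each position.

\begin{definition}[Separation Condition]
A \emph{separation condition} $(e,R,e')$ consists of two expressions and a relation $R \subseteq \Gamma \times \Gamma$.
It holds if there is a word $w \in e$, called a \emph{witness}, such that $w \mathrel{R} w'$ for no $w' \in e'$.
\end{definition}

\begin{lemma}
\label{lem:sep}
It is decidable whether a linear system has a solution that satisfies finitely many given separation conditions.
\end{lemma}

\begin{proof}
After naming expressions by new unknowns, the conditions are $(X_f,R_f,Y_f)$ for $f=1,\ldots,N$.
Let $p$ be the number of unknowns, $B=2^{2^{p+2N}}$, and $M=(N+1)(B+1)$.
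Consider a solution with witnesses $w_1,\ldots,w_N$ of least total length.
We show that every witness is shorter than $M$.

The \emph{signature} of a word $s$ is the triple
\[\big(\st(s),\ \{f \mid s \text{ is a suffix of } w_f\},\ \{f \mid s' \mathrel{R_f} s \text{ for some suffix } s' \text{ of } w_f\}\big).\]
There are at most $B$ sets of signatures.
Suppose that some witness has length at least $M$.
Split $0,\ldots,M-1$ into $N+1$ blocks of $B+1$ consecutive numbers.
One block contains no length of a witness.
In this block there are $k<k'$ such that the words of length $k$ and the words of length $k'$ have the same set of signatures.
Choose a signature-preserving map $g$ from the former words to the latter, and define
\[\st'(s)=\st(s) \text{ for $s$ of length less than $k$}, \qquad \st'(us)=\st(u\,g(s)) \text{ for $s$ of length $k$, $u \in \Gamma^*$}.\]
Since $\st(g(s))=\st(s)$, the map $\st'$ is again a solution.

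Witnesses shorter than $k$ remain witnesses.
Any other witness is of the form $w_f=uts$, where $s$ has length $k$ and $ts$ has length $k'$.
The second component of the signature gives $g(s)=ts$, so $X_f \in \st'(us)$.
Suppose $us \mathrel{R_f} u's'$, where $s'$ has length $k$.
The third component gives $ts \mathrel{R_f} g(s')$, hence $w_f \mathrel{R_f} u'g(s')$.
Therefore, $Y_f \notin \st(u'g(s'))=\st'(u's')$.
Thus $us$ is a shorter witness, contradicting minimality.

It now suffices to search through all assignments of good states to the words of length at most $M$ that respect initial states and successors and contain the required witnesses.
Every such assignment extends to a solution.
The extension preserves witnesses, because related words have equal length.
\end{proof}

\subsection{Cuts}
\label{subsec:cut}
The constraints obtained from types involve one more operation, which rewrites all letters of a word at once.

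\begin{definition}[Cut System]
Let $K$ be a finite interval of integers with maximum $m$.
A family of \emph{cuts} consists of maps $\kappa_k : \Gamma \to \Gamma$ for $k \in K$ such that $\kappa_m$ is the identity and $\kappa_j \circ \kappa_k=\kappa_{\min(j,k)}$.
Cuts act on words letter by letter and preserve targets.
A \emph{cut system} is a linear system together with constraints of the form $\kappa_j(X) \subseteq X$.
A relation $R \subseteq \Gamma \times \Gamma$ is \emph{invariant} if $\gamma \mathrel{R} \gamma'$ is equivalent to $\kappa_j(\gamma) \mathrel{R} \kappa_k(\gamma')$ for all $j,k \in K$.
\end{definition}

\begin{lemma}
\label{lem:cut}
A cut system can be transformed in polynomial time into an equisolvable linear system.
Separation conditions with invariant relations can be carried along as separation conditions, and nonemptiness requirements as nonemptiness requirements.
\end{lemma}

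\begin{proof}
The new set of letters is $\Gamma \times K$.
The second component records a cut that is yet to be applied to the rest of the word:
\[\val(a)=a, \qquad \val((\gamma,j)v)=\gamma\,\kappa_j(\val(v)).\]
Put $\val_k=\kappa_k \circ \val$.
These maps preserve length, $\val_m$ is surjective, and
\begin{equation}
\label{eq:val}
\val_k((\gamma,j)v)=\kappa_k(\gamma)\,\val_{\min(j,k)}(v).
\end{equation}
For each unknown $X$ and each $k \in K$ introduce an unknown $X^k$.
Translate an expression $e$ to $e^k$ term by term, where $\{a\}^k=\{a\}$ and
\[(\gamma X)^k=\bigcup\{(\gamma',j)\,X^{\min(j,k)} \mid j \in K,\ \kappa_k(\gamma')=\gamma\}.\]
Replace $e \subseteq e'$ by the inclusions $e^k \subseteq e'^k$, and $\kappa_j(X) \subseteq X$ by the inclusions $X^k \subseteq X^{\min(j,k)}$, for all $k \in K$.

Given a solution of the cut system, put $X^k=\val_k^{-1}(X)$.
These sets are finite, and $e^k=\val_k^{-1}(e)$ by~\eqref{eq:val}.
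Hence all new inclusions hold.

Given a solution of the new system, put $X=\bigcup_k \val_k(X^k)$.
We claim
\begin{equation}
\label{eq:union}
e=\bigcup_{k \in K} \val_k(e^k)
\end{equation}
for each expression $e$.
Only the case $e=\gamma X$ needs an argument.
The inclusion from right to left is~\eqref{eq:val}.
Conversely, if $v \in X^j$, then $\gamma\val_j(v)=\val_m((\gamma,j)v)$ and $(\gamma,j)v \in (\gamma X)^m$.
By~\eqref{eq:union}, the linear inclusions hold.
For a constraint $\kappa_j(X) \subseteq X$ and $v \in X^k$ we have $v \in X^{\min(j,k)}$, so $\kappa_j(\val_k(v))=\val_{\min(j,k)}(v) \in X$.

Equation~\eqref{eq:union} holds in both directions of the translation.
Hence $X$ is nonempty iff $\bigcup_k X^k$ is, and the latter expression can be named by a new unknown.
For an invariant $R$, let $R'$ relate $(\gamma,j)$ to $(\gamma',j')$ iff $\gamma \mathrel{R} \gamma'$.
For any $k,k'$ we have $v \mathrel{R'} v'$ iff $\val_k(v) \mathrel{R} \val_{k'}(v')$.
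Therefore, $(e,R,e')$ holds iff $(\bigcup_k e^k,R',\bigcup_k e'^k)$ holds.
\end{proof}

\begin{corollary}
\label{cor:lang}
Solvability of cut systems with nonemptiness requirements is in \EXP.
Solvability of cut systems with separation conditions whose relations are invariant is decidable.
\end{corollary}

\section{Rankings}
\label{sec:rank}
Fix a flat system $\calE$ over $V$, let $n=|V|$, and let $A$ be a finite, nonempty set of atoms that contains the constants of $\calE$.
We also fix a finite set $\Delta$ of \emph{parameters}, where each $\delta \in \Delta$ comes with a set $U(\delta) \subseteq V$ of intended upper bounds.
Parameters are used in Section~\ref{sec:neg} only, and for unification $\Delta$ is empty.

\begin{definition}[Ranking]
A \emph{ranking} consists of a natural number $m<n^2+n$ and maps
\[\lo : V \to \{0,\ldots,m\}, \qquad \rk : V \times V \to \{0,\ldots,m,\infty\}\]
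such that $\rk(y,y) \leq m$ for all $y \in V$.
It determines the sets of letters
\[\Lambda=\{(y,i) \mid y \in V,\ \lo(y) \leq i \leq m\} \cup \Delta, \qquad \Gamma=(V \times \{-1,\ldots,m\}) \cup \Delta.\]
We call $i$ the \emph{level} of $(y,i)$.
For $-1 \leq k \leq m$ the cuts on $\Gamma$ are $\kappa_k(y,i)=(y,\min(i,k))$ and $\kappa_k(\delta)=\delta$.
For $\ell \in \Lambda$ and $u \in V$ we write $\ell \lhd u$ if either $\ell=(y,i)$ and $\rk(y,u) \leq i$, or $\ell \in \Delta$ and $u \in U(\ell)$.
\end{definition}

The letter $(y,i)$ stands for a supertype of $y$ of order at most $i$.
This approximation is available from level $\lo(y)$ on, improves as $i$ grows, and is a subtype of $u$ from level $\rk(y,u)$ on.
The unknown $L_{y,i}$ in the next definition collects paths that are supertypes of this approximation.

\begin{definition}[Cut System of a Ranking ($\calL$)]
\label{def:L}
The system $\calL$ has an unknown $L_{y,i}$ for each $(y,i) \in \Lambda$ and one further unknown $Z$.
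We abbreviate $L_{y,m}$ by $L_y$.
For all $(y,i) \in \Lambda$ it contains
\begin{itemize}
\item[(L1)] $L_{y,i} \subseteq Z$ and $Z \subseteq A \cup \bigcup_{\ell \in \Lambda} \ell Z$;
\item[(L2)] $L_{y,i} \subseteq L_{y,i+1}$ if $i<m$;
\item[(L3)] $\kappa_{i-1}(L_{y,i}) \subseteq L_{y,i}$;
\item[(L4)] $L_u \subseteq L_{y,i}$ if $(y,i) \lhd u$.
\end{itemize}
For the equations of $\calE$ it contains
\begin{itemize}
\item[(L5)] $L_x=\{a\}$ for $x \doteq a$, \quad $L_x=\emptyset$ for $x \doteq \omega$, \quad $L_x=L_y \cup L_z$ for $x \doteq y \cap z$;
\item[(L6)] $(y,m)L_z \subseteq L_x \subseteq \bigcup_{\ell \lhd y} \ell L_z$ for $x \doteq y \to z$.
\end{itemize}
\end{definition}

A suitable $Z$ in (L1) exists iff all $L_{y,i}$ are subsets of $\Lambda^*A$, since we may take the set of all suffixes of their words.
Constraint (L3) takes the place of the occurs-check.

\begin{example}
\label{xmp:yes}
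The constraint $x \leq x \to a$ flattens to $\{z \doteq a,\ y \doteq x \to z,\ x \doteq x \cap y\}$.
Take $m=2$, $\lo(x)=0$, $\lo(y)=\lo(z)=2$, $\rk(x,x)=1$, $\rk(y,y)=\rk(z,z)=2$, and $\rk=\infty$ elsewhere.
Then $\calL$ is solved by
\[L_z=L_{x,0}=\{a\}, \qquad L_y=\{(x,1)a,\ (x,2)a\}, \qquad L_{x,1}=L_x=\{a,\ (x,0)a\} \cup L_y.\]
Lemma~\ref{lem:sound} below interprets $(x,0)$ as $a$, and $(x,1)$ as the solution $a \cap (a \to a)$.
\end{example}

\begin{example}
The system $\{z \doteq a,\ x \doteq x \to z\}$ is solved by a recursive type, but $\calL$ is unsolvable for every ranking.
Let $i$ be least with $(x,i) \in \Lambda$ and $(x,i) \lhd x$.
By (L6) and (L4) we have $(x,m)a \in L_x \subseteq L_{x,i}$.
By (L3) and (L2) we obtain $(x,i-1)a \in L_x$.
Now (L6) contradicts the choice of $i$.
\end{example}

\subsection{From Languages to Types}
For a map $h$ from letters to types and a finite set $L$ of words, put
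\[h(\ell_1 \cdots \ell_k a)=h(\ell_1) \to \cdots \to h(\ell_k) \to a, \qquad \sem{L}{h}=\bigcap_{w \in L} h(w).\]
The types $\mu_y$ in the following Lemma~\ref{lem:sound} are needed in Section~\ref{sec:neg}.
For unification they are $\omega$.

\begin{lemma}
\label{lem:sound}
Let a ranking and a solution of $\calL$ be given.
\begin{enumerate}
\item Let $\mu_y$ for $y \in V$ be types.
Every map $h : \Delta \to \bbT$ extends to $\Lambda$ such that $h(y,i) \equiv \mu_y \cap \sem{L_{y,i}}{h}$.
\item For such an extension put $S(x)=\sem{L_x}{h}$.
If $S(y) \leq \mu_y$ for all $y \in V$, and $h(\delta) \leq S(u)$ for all $\delta \in \Delta$ and $u \in U(\delta)$, then $S$ solves $\calE$.
\item If $\Delta=\emptyset$, then $\calE$ has a solution whose values have order at most $m$.
If in addition all $L_{y,i}$ are nonempty, then this solution is $\omega$-free.
\end{enumerate}
\end{lemma}

\begin{proof}
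(1) Let $L^-_{y,i}$ be the set of words in $L_{y,i}$ in which all levels are less than $i$.
By (L1), we may define by recursion on $i$
\[h(y,i)=\mu_y \cap \sem{L^-_{y,i}}{h}.\]
By (L2), the sets $L^-_{y,i}$ grow with $i$.
Hence $h(y,i) \leq h(y,j)$ whenever $\lo(y) \leq j \leq i$.
Let $w \in L_{y,i}$.
By (L3) we have $\kappa_{i-1}(w) \in L^-_{y,i}$, and by the preceding inequality $h(\kappa_{i-1}(w))$ covers $h(w)$.
Therefore, $\sem{L^-_{y,i}}{h} \equiv \sem{L_{y,i}}{h}$.

(2) The first assumption gives $h(y,m) \equiv S(y)$.
Moreover, $\ell \lhd u$ implies $h(\ell) \leq S(u)$.
For parameters this is the second assumption, and for the other letters it follows from (1) and (L4).
Equations of the first three forms hold by (L5).
Consider an equation $x \doteq y \to z$.
The first inclusion of (L6) gives
\[S(x) \leq \sem{(y,m)L_z}{h} \equiv S(y) \to S(z).\]
By the second inclusion, each word of $L_x$ is of the form $\ell w$ with $h(\ell) \leq S(y)$ and $S(z) \leq h(w)$.
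Hence $S(y) \to S(z) \leq h(\ell w)$ for each of these words, so $S(y) \to S(z) \leq S(x)$.

(3) Take $\mu_y=\omega$ and omit this component from the definition of $h(y,i)$.
By (2), the substitution $x \mapsto h(x,m)$ solves $\calE$.
By induction on $i$, the order of $h(y,i)$ is at most $i$.
If all $L_{y,i}$ are nonempty, then so are all $L^-_{y,i}$ by (L3), and each $h(y,i)$ is $\omega$-free by the same induction.
\end{proof}

\subsection{From Types to Languages}
The next lemma is the central step.
It compresses a solution of arbitrary order into fewer than $n^2+n$ levels.

\begin{lemma}
\label{lem:complete}
Let $S$ solve $\calE$, and let $\calU$ be the set of subterms of the types $S(x)$ for $x \in V$.
Assume that each $\delta \in \Delta$ comes with a type $\rho_\delta$ such that $U(\delta)=\{u \in V \mid \rho_\delta \leq S(u)\}$.
Then there are a ranking and a solution of $\calL$ with the following properties, where $g(y,i)=S(y)$ and $g(\delta)=\rho_\delta$.
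\begin{enumerate}
\item If $w \in L_x$, then $S(x) \leq g(w)$.
For $w \in \Delta^*A$ the converse holds as well.
\item Assume that all types in $\calU$ are $\omega$-free and have their atoms in $A$, and that some $b \in V$ satisfies $S(b) \leq \rho$ for all $\rho \in \calU$.
Then all $L_{y,i}$ are nonempty.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Approximations.}
For $y \in V$ and $r \in \mathbb{N}$ let
\[\calU(y,r)=\{\rho \in \calU \mid S(y) \leq \rho,\ \ord(\rho) \leq r\}.\]
These finite sets grow with $r$ and eventually contain $S(y)$.
Let $\lo_0(y)$ be the least $r$ for which $\calU(y,r)$ is nonempty.
The \emph{raw letters} are the parameters and the pairs $(y,r)$ with $r \geq \lo_0(y)$.
A \emph{raw word} is a sequence of raw letters followed by a target in $A$.
Interpret raw letters by
\[c(y,r)=\bigcap \calU(y,r), \qquad c(\delta)=\rho_\delta.\]
We have $S(y) \leq c(y,r+1) \leq c(y,r)$.
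Let $\rk_0(y,u)$ be the least $r \geq \lo_0(y)$ with $c(y,r) \leq S(u)$, and $\infty$ if there is none.
The value $\rk_0(y,y)$ is finite, and $c(y,r) \equiv S(y)$ for all $r \geq \rk_0(y,y)$.

For a raw word $w$, let $w|_r$ result from replacing each letter $(y,s)$ by $(y,\min(s,r-1))$.
We claim, for every raw letter $(x,r)$:
\begin{equation}
\label{eq:cap}
\text{if } c(x,r) \leq c(w), \text{ then } w|_r \text{ is a raw word and } c(x,r) \leq c(w|_r).
\end{equation}
By Lemma~\ref{lem:path}, $c(w)$ is covered by a path $\pi$ of some member of $\calU(x,r)$.
The arguments of $\pi$ lie in $\calU$ and have order at most $r-1$.
Let $(y,s)$ be a letter of $w$, and let $\rho$ be the argument of $\pi$ at the same position.
Then $S(y) \leq c(y,s) \leq \rho$, so $\rho \in \calU(y,r-1)$.
Hence $\lo_0(y) \leq r-1$ and $c(y,r-1) \leq \rho$.
It follows that $c(y,\min(s,r-1)) \leq \rho$.
Thus $\pi$ also covers $c(w|_r)$, which proves~\eqref{eq:cap}.

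\emph{Compression.}
Let $r_0<\cdots<r_m$ be the finite values of $\lo_0$ and $\rk_0$.
Then $m<n^2+n$ and $c(y,r_m) \equiv S(y)$ for all $y$.
For an integer $r$, let $\lv(r)$ be the greatest $i$ with $r_i \leq r$, and $-1$ if there is none.
The map $\lv$ is monotone and satisfies
\[\lv(r_i)=i, \qquad \lv(r_i-1)=i-1.\]
Define the ranking by $\lo=\lv \circ \lo_0$ and $\rk=\lv \circ \rk_0$, where $\lv(\infty)=\infty$.
Extend $\lv$ to a map from raw words to $\Lambda^*A$ by $\lv(y,r)=(y,\lv(r))$ and $\lv(\delta)=\delta$.
For $(x,i) \in \Lambda$ the pair $(x,r_i)$ is a raw letter, and we put
\[L_{x,i}=\{\lv(w) \mid w \text{ is a raw word and } c(x,r_i) \leq c(w)\}.\]
In particular, $L_x=\{\lv(w) \mid S(x) \leq c(w)\}$.

\emph{Verification.}
By Lemma~\ref{lem:path}, a word in $L_{x,i}$ has the length of some path of $c(x,r_i)$.
Hence $L_{x,i}$ is a finite subset of $\Lambda^*A$, and (L1) can be satisfied.
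Constraint (L2) follows from $c(x,r_{i+1}) \leq c(x,r_i)$.
Constraint (L3) follows from~\eqref{eq:cap}, because $\lv(w|_{r_i})=\kappa_{i-1}(\lv(w))$.
If $(y,i) \lhd u$, then $\rk_0(y,u) \leq r_i$ and so $c(y,r_i) \leq S(u)$, which gives (L4).

Constraint (L5) follows from Lemma~\ref{lem:path}.
Indeed, for a path $\pi$ we have $a \leq \pi$ iff $\pi=a$, we never have $\omega \leq \pi$, and we have $\sigma \cap \tau \leq \pi$ iff $\sigma \leq \pi$ or $\tau \leq \pi$.

For (L6), let $S(x) \equiv S(y) \to S(z)$.
If $S(z) \leq c(w)$, then $S(x) \leq c(y,r_m) \to c(w)$, and so $(y,m)\lv(w) \in L_x$.
Conversely, let $S(x) \leq c(w)$.
By Lemma~\ref{lem:path}, $w=\ell w'$ with $c(\ell) \leq S(y)$ and $S(z) \leq c(w')$.
The former gives $\lv(\ell) \lhd y$, and the latter gives $\lv(w') \in L_z$.

Property (1) holds because $c(w)$ covers $g(\lv(w))$, and the two paths are equal for $w \in \Delta^*A$.
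Under the assumptions of (2), the type $c(x,r_i)$ is $\omega$-free.
So it has a path $\rho_1 \to \cdots \to \rho_k \to a$, where all $\rho_j$ lie in $\calU$ and $a \in A$.
This path covers $c((b,r_m)^k a)$, hence $(b,m)^k a \in L_{x,i}$.
\end{proof}

\begin{corollary}
\label{cor:red}
Let $\Delta=\emptyset$, and let $V$ consist of at least two variables, one of which does not occur in $\calE$.
\begin{enumerate}
\item The system $\calE$ has a solution iff $\calL$ has a solution for some ranking.
\item The system $\calE$ has an $\omega$-free solution iff, for some ranking, $\calL$ has a solution in which all $L_{y,i}$ are nonempty.
\end{enumerate}
In both cases, the solution of $\calE$ can be chosen with values of order less than $n^2+n$.
\end{corollary}

\begin{proof}
Combine Lemma~\ref{lem:sound}(3) and Lemma~\ref{lem:complete}.
To meet the assumptions of Lemma~\ref{lem:complete}(2), adjust an $\omega$-free solution $S$ as follows.
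Replace each atom outside of $A$ in its values by a fixed atom in $A$.
Then, for the variable $b$ not occurring in $\calE$, let $S(b)$ be the intersection of all subterms of the other values.
\end{proof}

\section{Negated Constraints}
\label{sec:neg}
Fix a flat system $\calE$ over $V$ with $n=|V|$, and a set $\calN$ of constraints $x \not\leq y$.
Let $A$ consist of the constants of $\calE$ and $n2^n$ variables.

Merging levels, as in Lemma~\ref{lem:complete}, can create new subtypings and thereby violate $\calN$.
However, a failure of subtyping is visible at some finite order.
We certify such failures by separation conditions that ignore levels.
We then choose the types $\mu_y$ of Lemma~\ref{lem:sound} so that levels make no difference up to the relevant order.

\subsection{Truncation}
\label{subsec:trunc}

\begin{definition}[Truncation]
Put $\tr{\tau}{0}=\omega$, $\tr{a}{d+1}=a$, $\tr{\omega}{d+1}=\omega$, and
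\[\tr{\sigma \cap \tau}{d+1}=\tr{\sigma}{d+1} \cap \tr{\tau}{d+1}, \qquad \tr{\sigma \to \tau}{d+1}=\tr{\sigma}{d} \to \tr{\tau}{d+1}.\]
We write $\sigma \leq_d \tau$ if $\tr{\sigma}{d} \leq \tr{\tau}{d}$, and $\sigma \equiv_d \tau$ if $\tr{\sigma}{d} \equiv \tr{\tau}{d}$.
For maps into $\bbT$ these relations are meant pointwise.
The notion \emph{$d$-covers} is defined like \emph{covers}, with $\leq_d$ in place of $\leq$.
\end{definition}

Each $\leq_d$ is a preorder for which $\cap$ is a greatest lower bound, and $\leq_0$ relates all types.

\begin{lemma}[Truncation Properties]
\label{lem:trunc}
\leavevmode
\begin{enumerate}
\item We have $\sigma \leq_{d+1} \tau$ iff every path of $\tau$ is $d$-covered by a path of $\sigma$.
\item The relations $\leq_d$ decrease with $d$, and their intersection is $\leq$.
\item If $d \leq e$, then $\tr{\tau}{e} \equiv_d \tau$.
\item If $d$ is even, then $\tau \leq \tr{\tau}{d}$.
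If $d$ is odd, then $\tr{\tau}{d} \leq \tau$.
\item If $h \equiv_d h'$, then $\sem{L}{h} \equiv_{d+1} \sem{L}{h'}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The paths of $\tr{\tau}{d+1}$ are the paths of $\tau$ with all arguments truncated at $d$.
So (1) follows from Lemma~\ref{lem:path}, and (5) follows from (1).
By (1), Lemma~\ref{lem:path}, and induction on $d$, both $\leq$ and $\leq_{d+1}$ are contained in $\leq_d$.
As $\tr{\tau}{d}=\tau$ for $d>\ord(\tau)$, we obtain (2).
Induction on $\tau$ gives $\tr{\tr{\tau}{e}}{d}=\tr{\tau}{d}$ for $d \leq e$, hence (3).
Both parts of (4) follow by simultaneous induction on $\tau$, using contravariance.
\end{proof}

\subsection{Refutation Lists}
A pair $(U,u) \in 2^V \times V$ expresses that the intersection of the variables in $U$ is not a subtype of $u$.
A refutation list orders such statements so that each can be justified by earlier ones.
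We write $\bigcap S(U)$ for $\bigcap_{x \in U} S(x)$.

\begin{definition}[Refutation List]
\label{def:ref}
A \emph{refutation list} is a list $(U_1,u_1),\ldots,(U_N,u_N)$ of distinct elements of $2^V \times V$ that contains $(\{x\},y)$ for each constraint $x \not\leq y$ in $\calN$.
It determines the parameters
\[\Delta=\{1,\ldots,N\} \times 2^V, \qquad U(f,W)=W.\]
Given also a ranking, let $\ell \mathrel{R_f} \ell'$ hold for $\ell,\ell' \in \Gamma$ unless $\ell \in \Delta$ and one of the following applies:
\begin{itemize}
\item[(R1)] $\ell' \in \Delta$ and $\ell' \neq \ell$;
\item[(R2)] $\ell'=(y,i)$ with $y \in V$, and $(U(\ell),y)$ is among the first $f-1$ entries of the list.
\end{itemize}
The system $\calL^+$ consists of $\calL$ and the separation conditions
\[\Big(L_{u_f},\ R_f,\ \bigcup_{x \in U_f} L_x\Big) \qquad \text{for } f=1,\ldots,N.\]
\end{definition}

The relations $R_f$ do not depend on levels, so they are invariant.

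\begin{example}
The constraints $\omega \to a \leq x$, $\omega \to a \leq y$, $x \not\leq y$, and $y \not\leq x$ force $x$ and $y$ to have paths with incomparable arguments.
They are solved by $\alpha \to a$ and $\beta \to a$ for distinct variables $\alpha,\beta$.
Parameters represent arguments of this kind.
Clause (R1) reflects that distinct parameters can be made incomparable by fresh variables.
\end{example}

\begin{lemma}
\label{lem:neg-complete}
If $(\calE,\calN)$ is solvable, then $\calL^+$ is solvable for some refutation list and some ranking.
\end{lemma}

\begin{proof}
Let $S$ be a solution.
For each pair $(U,u)$ with $\bigcap S(U) \not\leq S(u)$ there is a least $e \geq 1$ with $\bigcap S(U) \not\leq_e S(u)$.
List all these pairs such that the corresponding numbers satisfy $e_1 \leq \cdots \leq e_N$.
This is a refutation list.
By Lemma~\ref{lem:trunc}(1), each $S(u_f)$ has a path
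\[\pi_f=\rho_{f,1} \to \cdots \to \rho_{f,k_f} \to a_f\]
that is not $(e_f-1)$-covered by any path of $\bigcap S(U_f)$.
Since $N \leq n2^n$, we may assume that all $a_f$ lie in $A$.
Otherwise, apply to the values of $S$ a suitable permutation of atoms that fixes the constants of $\calE$.

Apply Lemma~\ref{lem:complete} with one auxiliary parameter $\delta_{f,j}$ for each argument $\rho_{f,j}$, so that $U(\delta_{f,j})$ is the set $W_{f,j}=\{u \mid \rho_{f,j} \leq S(u)\}$.
We obtain a ranking, a solution $L'_{y,i}$ over the auxiliary parameters, and the map $g$.

It remains to pass to the parameters $\Delta$ of Definition~\ref{def:ref}.
Let
\[w_f=(f,W_{f,1}) \cdots (f,W_{f,k_f})\,a_f.\]
Call a word \emph{admissible} if it is of the form $vs$, where $v$ is a sequence of letters outside of $\Delta$, and $s$ is a target or a suffix of some $w_f$.
If $s$ contains a letter, then $s$ determines $f$.
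Let $t(vs)$ result from replacing each letter of $s$ by $\delta_{f,j}$, where $j$ is its position in $w_f$.
Put
\[L_{y,i}=\{w \mid w \text{ is admissible and } t(w) \in L'_{y,i}\}.\]
The map $t$ preserves length, so these sets are finite.
Admissible words are closed under cuts, under deleting the first letter, and under prefixing a letter outside of $\Delta$.
The map $t$ commutes with these three operations, and preserves the relation $\lhd$ at each position.
Hence (L1)--(L6) carry over from the $L'_{y,i}$ to the $L_{y,i}$.

We show that $w_f$ witnesses the $f$-th separation condition.
Since $g(t(w_f))=\pi_f$, Lemma~\ref{lem:complete}(1) gives $w_f \in L_{u_f}$.
Suppose $w_f \mathrel{R_f} w$ for some $w \in L_x$ with $x \in U_f$, and let $\sigma_j$ be the $j$-th argument of $g(t(w))$.
\begin{itemize}
\item If the $j$-th letter of $w$ is a parameter, then it equals the $j$-th letter of $w_f$ by (R1).
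The two words have the same length, so $\sigma_j=\rho_{f,j}$.
\item Otherwise, $\sigma_j=S(y)$, and by (R2) the pair $(W_{f,j},y)$ is not among the first $f-1$ entries.
By the order of the list, $\rho_{f,j} \leq \bigcap S(W_{f,j}) \leq_{e_f-1} S(y)$.
\end{itemize}
Thus $g(t(w))$ $(e_f-1)$-covers $\pi_f$.
By Lemma~\ref{lem:complete}(1) and Lemma~\ref{lem:path}, a path of $S(x)$ covers $g(t(w))$.
This path $(e_f-1)$-covers $\pi_f$, contradicting the choice of $\pi_f$.
\end{proof}

\begin{lemma}
\label{lem:neg-sound}
If $\calL^+$ is solvable for some refutation list and some ranking, then $(\calE,\calN)$ is solvable.
\end{lemma}

\begin{proof}
Fix a solution of $\calL^+$, an even number $d \geq N$, and distinct variables $\alpha_\delta \notin A$ for $\delta \in \Delta$.

\emph{An interpretation without levels.}
For $\theta : V \to \bbT$ define $\theta^\circ : \Lambda \to \bbT$ and $\Phi(\theta) : V \to \bbT$ by
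\[\theta^\circ(y,i)=\theta(y), \qquad \theta^\circ(\delta)=\alpha_\delta \cap \bigcap \theta(U(\delta)), \qquad \Phi(\theta)(x)=\sem{L_x}{\theta^\circ}.\]
By Lemma~\ref{lem:trunc}(5), $\theta \equiv_e \theta'$ implies $\Phi(\theta) \equiv_{e+1} \Phi(\theta')$.
Let $\theta_0$ be constantly $\omega$, and $\theta_{e+1}=\Phi(\theta_e)$.
By induction, $\theta_e \equiv_e \theta_{e+1}$.
From now on let $\theta=\theta_{d+1}$.
Then $\theta \equiv_{d+1} \Phi(\theta)$, and all paths of the types $\theta(x)$ have their targets in $A$.

We show by induction on $f$ that
\begin{equation}
\label{eq:refuted}
\bigcap \theta(U_f) \not\leq_{f+1} \theta(u_f) \qquad \text{for } f=1,\ldots,N.
\end{equation}
Suppose that this fails for $f$.
Since $f+1 \leq d+1$, we obtain $\bigcap_{x \in U_f} \sem{L_x}{\theta^\circ} \leq_{f+1} \sem{L_{u_f}}{\theta^\circ}$.
Let $w \in L_{u_f}$ witness the $f$-th separation condition.
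By Lemma~\ref{lem:trunc}(1), there are $x \in U_f$ and $w' \in L_x$ such that $\theta^\circ(w')$ $f$-covers $\theta^\circ(w)$.
As $w \mathrel{R_f} w'$ fails, at some position the letters $\ell$ of $w$ and $\ell'$ of $w'$ satisfy $\ell \in \Delta$ and one of (R1), (R2).
At this position we have $\theta^\circ(\ell) \leq_f \theta^\circ(\ell')$.
\begin{itemize}
\item In case (R1), the atom $\alpha_{\ell'}$ is a path of $\theta^\circ(\ell')$ but not of $\theta^\circ(\ell)$.
This is impossible because $f \geq 1$.
\item In case (R2), we have $\alpha_\ell \cap \bigcap \theta(U_{f'}) \leq_f \theta(u_{f'})$ for some $f'<f$.
No path of $\theta(u_{f'})$ has the target $\alpha_\ell$, so this component can be dropped.
Since $f'+1 \leq f$, this contradicts the induction hypothesis.
\end{itemize}

\emph{An exact solution.}
Apply Lemma~\ref{lem:sound}(1) with
\[\mu_y=\tr{\theta(y)}{d}, \qquad h(\delta)=\alpha_\delta \cap \bigcap_{u \in U(\delta)} \tr{\theta(u)}{d+1},\]
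and put $S(x)=\sem{L_x}{h}$.
We show by induction on $e \leq d$ that $h \equiv_e \theta^\circ$ and $S \equiv_{e+1} \theta$.
The second statement follows from the first, because then $S \equiv_{e+1} \Phi(\theta) \equiv_{e+1} \theta$.
The first statement is trivial for $e=0$, and for parameters it follows from Lemma~\ref{lem:trunc}(3).
Assume both statements for some $e<d$.
By (L2) we have $\theta(y) \equiv_{e+1} S(y) \leq \sem{L_{y,i}}{h}$.
Since also $\mu_y \equiv_{e+1} \theta(y)$, we obtain
\[h(y,i) \equiv \mu_y \cap \sem{L_{y,i}}{h} \equiv_{e+1} \theta(y),\]
which completes the induction.

In particular, $S \equiv_{d+1} \theta$.
Since $d$ is even, Lemma~\ref{lem:trunc}(4) gives, for $y \in V$ and $u \in U(\delta)$,
\[S(y) \leq \tr{S(y)}{d} \equiv \mu_y, \qquad h(\delta) \leq \tr{\theta(u)}{d+1} \equiv \tr{S(u)}{d+1} \leq S(u).\]
By Lemma~\ref{lem:sound}(2), $S$ solves $\calE$.
Finally, \eqref{eq:refuted} and $S \equiv_{d+1} \theta$ yield $\bigcap S(U_f) \not\leq S(u_f)$ for all $f$.
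Hence $S$ satisfies $\calN$.
\end{proof}

\section{Main Results}
\label{sec:main}

\begin{theorem}
\label{thm:unif}
Intersection type unification (Problem~\ref{prb:unif}) is \EXP-complete, and so is its $\omega$-free variant.
In both cases, a solvable instance of size $s$ has a solution whose values have order $O(s^2)$.
\end{theorem}

\begin{proof}
Both variants are \EXP-hard by~\cite{DMR17}.
For the upper bound, flatten the instance (Remark~\ref{rem:flat}) and add an unused variable, so that $n=O(s)$.
Let $A$ consist of the constants of the instance and one further atom, and let $\Delta=\emptyset$.
There are $2^{O(n^2 \log n)}$ rankings, and each yields a cut system $\calL$ of polynomial size.
By Corollary~\ref{cor:red}, it suffices to test these systems for solvability, with nonemptiness requirements in the $\omega$-free case.
By Corollary~\ref{cor:lang}, each test takes exponential time.
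The bound on the order is part of Corollary~\ref{cor:red}.
\end{proof}

\begin{theorem}
\label{thm:ex}
The existential theory of subtyping (Problem~\ref{prb:ex}) is decidable.
\end{theorem}

\begin{proof}
By Remark~\ref{rem:flat}, it suffices to consider a pair $(\calE,\calN)$.
By Lemmas~\ref{lem:neg-complete} and~\ref{lem:neg-sound}, it is solvable iff $\calL^+$ is solvable for one of the finitely many choices of a refutation list and a ranking.
This is decidable by Corollary~\ref{cor:lang}.
\end{proof}

\begin{corollary}[Entailment]
It is decidable whether every solution of a given finite set of subtyping constraints satisfies a given constraint $\sigma \leq \tau$.
\end{corollary}

\subsection{Type Checking}
Removing intersection introduction from the type assignment system of~\cite{BCD83} leaves the usual rules for term variables, abstraction, and application, subsumption along $\leq$, and the rule that assigns $\omega$ to every term.
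The following Corollary~\ref{cor:check} answers the question from~\cite[Section~1.1]{DMR17} whether type checking in this system is decidable beyond $\beta$-normal forms.

\begin{corollary}
\label{cor:check}
Given a basis, a $\lambda$-term $M$, and a type $\tau$, it is decidable in exponential time whether $M$ can be assigned $\tau$ without intersection introduction.
\end{corollary}

\begin{proof}
Treat the atoms of the basis and of $\tau$ as constants.
Try all sets of disjoint subterm occurrences as the places where the rule for $\omega$ is used, and disregard everything strictly inside them.
Introduce a type variable $x_Q$ for each remaining occurrence $Q$, and a type variable $y_v$ for each bound term variable $v$.
Impose $x_M \leq \tau$ and, for each $Q$, the first applicable constraint among the following:
\begin{itemize}
\item $\omega \leq x_Q$ if $Q$ is one of the chosen places;
\item $y_v \leq x_Q$ if $Q$ is a bound term variable $v$;
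\item $\sigma \leq x_Q$ if $Q$ is a free term variable of type $\sigma$ in the basis (discard the choice if it has no type there);
\item $y_v \to x_{Q'} \leq x_Q$ if $Q=\lambda v.Q'$;
\item $x_{Q'} \leq x_{Q''} \to x_Q$ if $Q=Q'Q''$.
\end{itemize}
By induction on $M$, a derivation exists iff one of these sets of constraints is solvable.
There are exponentially many of them, each of polynomial size, so Theorem~\ref{thm:unif} applies.
\end{proof}

\subsection{Comparison with Semi-unification}
Decidability is lost once a matching substitution is allowed on top of the unifier.

\begin{proposition}
\label{prop:semi}
The following problem is \textsf{RE}-complete under many-one reductions.
Given finitely many pairs $(\sigma,\tau)$ of $\omega$-free types, is there an $\omega$-free substitution $S$ such that each pair admits an $\omega$-free substitution $T$ with $T(S(\sigma)) \equiv S(\tau)$?
\end{proposition}

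\begin{proof}
The problem is recursively enumerable because $\equiv$ is decidable by Lemma~\ref{lem:path}.
Semi-unification is the same question for terms built from variables and $\to$, with syntactic equality.
It is \textsf{RE}-complete under many-one reductions~\cite{Dud23}.
We show that both questions have the same answer on such terms.
Clearly, a syntactic solution is a solution modulo $\equiv$.

For the converse, consider the algebra of $\omega$-free types modulo $\equiv$ with the single operation $\to$.
By Lemma~\ref{lem:path}, this operation is injective.
Measure a class by the least order of its members and then, lexicographically, by the greatest length of a path (which is the same for all members).
Let $\rho \equiv \sigma \to \tau$, where $\rho$ has least order in its class.
By Lemma~\ref{lem:path}, $\sigma$ is equivalent to the first argument of some path of $\rho$, and $\tau$ is equivalent to the intersection of the paths of $\rho$ with their first arguments removed.
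So both $\sigma$ and $\tau$ have smaller measure than $\rho$.
Hence the algebra is a free term algebra on countably many generators.
Substitutions induce endomorphisms of it, so a solution modulo $\equiv$ yields a syntactic solution.
\end{proof}

\section{Conclusion}
\label{sec:concl}
We have shown that intersection type unification is decidable, with an upper bound that matches the lower bound of Dudenhefner, Martens, and Rehof~\cite{DMR17}.
The three difficulties from Section~\ref{sec:intro} are resolved as follows.

First, the role of the occurs-check is taken by a quadratic bound on the order of solutions (Corollary~\ref{cor:red}) together with a finiteness test for languages (Lemma~\ref{lem:lin}).

Second, polynomially many arguments suffice, namely the approximations of the variables from above.
The subtypings between these approximations and the variables can be guessed in advance as a ranking.

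Third, recursive types are not needed for decidability.
In the undecidability proof for semi-unification~\cite{Dud23}, two unbounded stacks interact.
Here, one of the two directions of growth can be bounded beforehand, and a single stack remains.

Some questions are left open.
We do not determine the complexity of the existential theory.
The proof of Theorem~\ref{thm:ex} uses $\omega$ and fresh variables, so it covers neither $\omega$-free solutions nor variable-free solutions over a fixed finite set of constants.
We also do not treat solutions restricted to rank~1 or to strict types, both of which are raised in~\cite{DMR17}.
Finally, unlike the reduction in~\cite{Dud23}, the present proofs have not been mechanized.

\begin{thebibliography}{CNXA15}

\bibitem[AC93]{AC93}
R.~M. Amadio and L.~Cardelli.
Subtyping recursive types.
\emph{ACM Transactions on Programming Languages and Systems}, 15(4):575--631, 1993.

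\bibitem[ANR04]{ANR04}
S.~Anantharaman, P.~Narendran, and M.~Rusinowitch.
Unification modulo ACUI plus distributivity axioms.
\emph{Journal of Automated Reasoning}, 33(1):1--28, 2004.

\bibitem[BCD83]{BCD83}
H.~Barendregt, M.~Coppo, and M.~Dezani-Ciancaglini.
A filter lambda model and the completeness of type assignment.
\emph{Journal of Symbolic Logic}, 48(4):931--940, 1983.

\bibitem[BN01]{BN01}
F.~Baader and P.~Narendran.
Unification of concept terms in description logics.
\emph{Journal of Symbolic Computation}, 31(3):277--305, 2001.

\bibitem[CNXA15]{CNXA15}
G.~Castagna, K.~Nguyen, Z.~Xu, and P.~Abate.
Polymorphic functions with set-theoretic types. Part~2: Local type inference and type reconstruction.
In \emph{Proceedings of POPL}, 2015.

\bibitem[DMR13]{DMR13}
B.~D\"udder, M.~Martens, and J.~Rehof.
Intersection type matching with subtyping.
In \emph{Proceedings of TLCA}, 2013.

\bibitem[DMR17]{DMR17}
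A.~Dudenhefner, M.~Martens, and J.~Rehof.
The algebraic intersection type unification problem.
\emph{Logical Methods in Computer Science}, 13(3:9):1--26, 2017.
arXiv:1611.05672. Conference version in \emph{Proceedings of FSCD}, 2016.

\bibitem[Dud23]{Dud23}
A.~Dudenhefner.
Constructive many-one reduction from the halting problem to semi-unification (extended version).
\emph{Logical Methods in Computer Science}, 19(4:22), 2023.

\bibitem[Hen93]{Hen93}
F.~Henglein.
Type inference with polymorphic recursion.
\emph{ACM Transactions on Programming Languages and Systems}, 15(2):253--289, 1993.

\bibitem[KPS94]{KPS94}
D.~Kozen, J.~Palsberg, and M.~I. Schwartzbach.
Efficient inference of partial types.
\emph{Journal of Computer and System Sciences}, 49(2):306--324, 1994.

\bibitem[KT95]{KT95}
T.~Kurata and M.~Takahashi.
Decidable properties of intersection type systems.
In \emph{Proceedings of TLCA}, 1995.

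\bibitem[KTU93]{KTU93}
A.~J. Kfoury, J.~Tiuryn, and P.~Urzyczyn.
The undecidability of the semi-unification problem.
\emph{Information and Computation}, 102(1):83--101, 1993.

\bibitem[Sta15]{Sta15}
R.~Statman.
A finite model property for intersection types.
In \emph{Proceedings of ITRS 2014}, pages 1--9, 2015.

\bibitem[UM13]{UM13}
Y.~Uezato and Y.~Minamide.
Pushdown systems with stack manipulation.
In \emph{Proceedings of ATVA}, 2013.

\end{thebibliography}

\end{document}
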